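\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp rigidity for the hinged composite plate]{Sharp quantitative rigidity for the hinged composite plate problem in nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colasuonno and Vecchi proved that a $C^4$ domain is a ball if an optimal pair of the hinged composite plate problem has constant normal derivative. We remove the boundary regularity and make the theorem quantitative, with the optimal rate, in every dimension: if the boundary slope is constant up to a relative error $\ep$, then the boundary lies in a spherical shell of width $O(\ep)$. We also extend their symmetry theorem to all bounded Steiner symmetric domains.
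\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A plate of given shape and mass, hinged along its edge, is assembled from materials that differ only in density. The hinged composite plate problem asks for the arrangement with the lowest fundamental tone. It is a fourth order counterpart of the composite membrane problem \cite{CGIKO}, and has been studied in \cite{ACP,CV1,CV2}.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, that is, a bounded connected open set. Fix $0<h<H$ and write the mass as $M=(h+\alpha(H-h))|\Omega|$, where $\alpha\in[0,1]$. Put
\[
\mathrm P:=\Big\{\rho:\ h\le\rho\le H,\ \int_\Omega\rho=M\Big\},\qquad X:=\{u\in H^1_0(\Omega):\ \Delta u\in L^2(\Omega)\}.
\]
An \emph{optimal pair} is a minimizer $(u,\rho)$ of
\begin{equation}\label{Comp}
\Theta:=\inf_{\rho\in\mathrm P}\ \inf_{u\in X\setminus\{0\}}\frac{\int_\Omega(\Delta u)^2}{\int_\Omega\rho u^2}.
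\end{equation}
If $\Omega$ is convex or of class $C^{1,1}$, then $X=H^2(\Omega)\cap H^1_0(\Omega)$. Thus \eqref{Comp} is the problem of \cite{CV2} on every domain treated there. On rougher domains the two spaces may differ, and $X$ is the one for which the Navier problem keeps the form
\begin{equation}\label{Sys}
-\Delta u=v,\qquad-\Delta v=\Theta\rho u,\qquad u,v\in H^1_0(\Omega).
\end{equation}
We may always take $u>0$, and for some $t\in[0,\sup u]$ we have
\begin{equation}\label{rho}
\rho=h+(H-h)\chi_{\{u>t\}},\qquad|\{u>t\}|=\alpha|\Omega|.
\end{equation}

Colasuonno and Vecchi \cite[Theorem 1.1]{CV2} showed that $\Omega$ is a ball if $\partial\Omega$ is $C^4$ and $\partial_\nu u$ is constant on it. Since $u$ is determined only up to a factor, we normalize the slope to $1$. We then replace their hypotheses by
\begin{equation}\label{Over}
\lim_{x\to\partial\Omega}u(x)=0,\qquad\limsup_{x\to\partial\Omega}\big||\nabla u(x)|-1\big|\le\ep,
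\end{equation}
which makes sense in any domain. In a smooth domain it says that $\|\partial_\nu u+1\|_{L^\infty(\partial\Omega)}\le\ep$. Let $\mu_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$. Our main result is the following.

\begin{theorem}\label{Main1}
Let $\Omega\subset\R^n$ be any bounded domain and let $(u,\rho)$ be an optimal pair satisfying \eqref{Over}.
\begin{itemize}
\item[(i)] If $\ep=0$, then $\Omega$ is a ball and $u$ is a decreasing function of the distance from its center.
\item[(ii)] If $0<\alpha<1$ and $\mu_1(\Omega)\diam(\Omega)^2\le\Lambda$, then there are concentric balls such that
\begin{equation}\label{Stab}
B_r(z)\subset\Omega\subset B_R(z),\qquad R-r\le C\,\ep\,\diam(\Omega),
\end{equation}
where $C$ depends only on $n,h,H,\alpha$ and $\Lambda$.
\end{itemize}
\end{theorem}

The linear rate in \eqref{Stab} is optimal, see Proposition \ref{sharp}. A bound on the ratio of diameter to inradius provides a value of $\Lambda$, and nothing else about the geometry enters $C$. In particular, small holes, thin necks and cusps are allowed a priori. The constant comes from a compactness argument and is not explicit. We do not know whether its dependence on $\Lambda$ can be removed.

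The prototype of (i) is Serrin's theorem \cite{Se}, which was extended to systems and to Navier problems in smooth domains in \cite{Tr,PR}. For scalar equations, the formulation \eqref{Over} with $\ep=0$ goes back to Vogel \cite{Vo}; see \cite{FZ} for a measure theoretic version. Quantitative moving planes give logarithmic \cite{ABR} and H\"older \cite{CMV} stability for scalar equations with Lipschitz nonlinearity. Those estimates involve derivatives of $\partial_\nu u$, and their constants depend on the smoothness of $\partial\Omega$. For the torsion problem in regular domains, linear or nearly optimal estimates are proved in \cite{GO,MP}. Zhang and Zou \cite{ZZ} obtain stability for scalar quasilinear equations by Steiner symmetrization, and Okamoto and Onodera \cite{OO} treat a clamped plate under constant load by an integral identity. We know of no earlier estimate for \eqref{Comp}, even in smooth domains.

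The main difficulty is that \eqref{Over} prescribes the slope of only one component of \eqref{Sys}, and that the source $v$ is not a function of $u$. The limit of a sequence with $\ep\to0$ may a priori have a singular boundary, which stops the moving planes. In Lemma \ref{key} we show that the planes never reach a singular point. We reflect in spheres instead of planes, which produces a boundary term with a favorable sign, and we use this term to control the failure of the reflection inequality for both $u$ and $v$. The assumption $0<\alpha<1$ is used, together with optimality, to prevent the domains from splitting (Lemma \ref{connected}). The rate then follows by linearizing across the jump of $\rho$.

Our second result concerns the symmetry of optimal pairs.

\begin{theorem}\label{Main2}
Let $\Omega$ be a bounded domain whose nonempty intersections with lines parallel to $e_1$ are segments centered on $\{x_1=0\}$. For every optimal pair, $u$, $v=-\Delta u$ and $\rho$ are even in $x_1$, and $\partial_1u<0$, $\partial_1v<0$ in $\Omega\cap\{x_1>0\}$. Hence $\{u>t\}$ is also symmetric and convex in the direction $e_1$.
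\end{theorem}

In \cite[Theorem 1.2]{CV2} the boundary is $C^4$, and the moving plane is assumed to meet no tangency or orthogonality before reaching $\{x_1=0\}$. The result for convex domains in \cite[Section 5]{CV2} assumes our last conclusion. Theorem \ref{Main2} needs none of these hypotheses. Its proof is a short application of polarization \cite{BS}, a tool already used for the ball in \cite{CV1}. The analogous statement for membranes is in \cite{CGIKO}.

Section \ref{Sec2} collects notation and known facts. Section \ref{Sec3} contains two integral inequalities and the analysis of sequences with $\ep\to0$. The theorems are proved in Section \ref{Sec4}, and Section \ref{Sec5} shows that the rate is sharp.

\section{Notation and background}\label{Sec2}

Functions in $H^1_0$ are extended by zero, and $G$ is the inverse of the Dirichlet Laplacian $-\Delta$. The letters $c,C$ denote positive constants.

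\medskip\noindent{\bf Positivity.} The basic properties of optimal pairs require no regularity of $\Omega$.

\begin{lemma}\label{pos}
Optimal pairs exist. For each of them, up to a change of sign, $u$ and $v=-\Delta u$ are positive and bounded, $u\in C^3(\Omega)$, $v\in W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and \eqref{Sys}, \eqref{rho} hold. Moreover,
\begin{equation}\label{compar}
\mu_1^2/H\le\Theta\le\mu_1^2/h,\qquad\sqrt{\Theta h}\,u\le v\le\sqrt{\Theta H}\,u .
\end{equation}
\end{lemma}

\begin{proof}
Since $X=G(L^2)$, we have
\begin{equation}\label{dual}
\Theta^{-1}=\max\Big\{\int_\Omega\rho\,(Gg)^2:\ \rho\in\mathrm P,\ \|g\|_2\le1\Big\}.
\end{equation}
The maximum is attained because $G$ is compact and $\mathrm P$ is weakly-$*$ compact. The bounds on $\Theta$ follow from $\|G\|=1/\mu_1$. As $\Omega$ is connected, $G|v|>|Gv|$ unless $v$ has one sign. So we may take $v\ge0$ and $u=Gv>0$, and the Euler--Lagrange equation reads $v=\Theta G(\rho u)>0$. The usual bootstrap gives boundedness and interior regularity. Since $\Delta u<0$, the level sets of $u$ are null, and maximizing $\int\rho u^2$ over $\mathrm P$ gives \eqref{rho}. Finally, for $\ell>0$,
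\begin{equation}\label{ell}
(-\Delta+\ell)(v-\ell u)=(\Theta\rho-\ell^2)u ,
\end{equation}
and the weak maximum principle gives the bounds on $v$.
\end{proof}

\noindent{\bf Known results.} We use the following two facts.

\smallskip
(R1) \emph{Let $u\ge0$ be continuous, with $-\Delta u=v$ in $\{u>0\}$ and $v$ Lipschitz. Suppose that, near $p\in\partial\{u>0\}$, the set $\{u>0\}$ is a Lipschitz subgraph and $|\nabla u|=1$ on its boundary in the viscosity sense. Then, near $p$, the boundary is $C^2$, $u$ is $C^2$ up to it, and $|\nabla u|=1$ on it.}

The viscosity condition means the following. If $\zeta\in C^2$, $\zeta(x)=0$, $\nabla\zeta(x)\ne0$, and $\zeta^+$ touches $u$ from below (above) at a boundary point $x$, then $|\nabla\zeta(x)|\le1$ (respectively $\ge1$). De Silva \cite[Theorem 1.2]{DS} proves $C^{1,\gamma}$ regularity. The partial hodograph transform \cite{KN} raises it to $C^{2,\gamma}$, since tangential difference quotients solve a linear conormal problem with H\"older coefficients and bounded right-hand side.

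\smallskip
(R2) (Serrin's corner lemma \cite[Lemma 1]{Se}.) \emph{Let $D$ be the part of a $C^2$ domain on one side of a hyperplane containing the normal at a boundary point $p$. Let $w\in C^2(\overline D)$ satisfy $w>0$ and $\Delta w\le0$ in $D$, and $w(p)=0$. Then $\partial_sw(p)>0$ or $\partial_s^2w(p)>0$ for every direction $s$ entering $D$ nontangentially.}

\medskip\noindent{\bf Notation.} We shall work on $\R\times\Gamma$, where $\Gamma=\R^{n-1}$ or $\mathbb S^{n-1}$, with the product metric and points $x=(y,\omega)$. A \emph{profile} is a compactly supported Lipschitz function $f\ge0$ which is of class $C^1\cap H^2_{\rm loc}$ in $\{f>0\}$ and has bounded Laplacian there.

For $s>0$ let $\mathcal I(s,\omega)$ be the family of components $I=(y^-_I,y^+_I)$ of $\{f(\cdot,\omega)>s\}$, and let $m_I$ be the midpoint of $I$. A point $x$ with $f(x)>0$ and $f_y(x)\neq0$ is an endpoint of exactly one $I\in\mathcal I(f(x),\omega)$. We set $m(x):=m_I$ at such points, and $m:=0$ elsewhere. By the one-dimensional area formula, for locally bounded Borel functions $\phi$ and $\theta$,
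\begin{equation}\label{area}
\int\phi\,\theta(m)f_y=\int_\Gamma\int_0^\infty\sum_{I\in\mathcal I(s,\omega)}\theta(m_I)\big[\phi(y_I^-,\omega)-\phi(y_I^+,\omega)\big]\,ds\,d\omega .
\end{equation}
In particular, the integral vanishes when $\phi$ is a function of $f$.

Given $\lambda\in\R$, the points $x=(y,\omega)$ and $x'=(y',\omega)$ form a \emph{$\lambda$-pair} $(x,x')$ if $2\lambda-y\le y'<y$. Define
\[
f^\circ(y,\omega):=\min_{[2\lambda-y,\,y]}f(\cdot,\omega)\quad\text{if }y\ge\lambda,\qquad f^\circ:=f\quad\text{if }y\le\lambda .
\]
Then $f^\circ\le f$ is Lipschitz, and it is nonincreasing in $y$ for $y\ge\lambda$. The volume
\[
V(f):=|\{f>0\}\setminus\{f^\circ>0\}|
\]
depends only on $\lambda$ and on the set $\{f>0\}$.

Finally, $\beta=\beta_\delta$ denotes a smooth convex function with $\beta=0$ on $[0,\delta]$ and $\beta'=1$ on $[2\delta,\infty)$. Note that $2\beta'\beta''\,ds$ is a probability measure on $[\delta,2\delta]$.

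\section{Some preliminary lemmas}\label{Sec3}

The first lemma is an infinitesimal form of the decrease of the Dirichlet integral under Brock's continuous Steiner symmetrization \cite{Br}, which was applied to overdetermined problems in \cite{BH}. We allow a general monotone speed. The computation with pairs of intervals is that of \cite{BLL,CHVY}.

\begin{lemma}\label{slide}
If $f$ is a profile and $\theta:\R\to\R$ is nondecreasing, then
\[
\int\big(\beta''(f)|\nabla f|^2+\beta'(f)\Delta f\big)\,\beta'(f)\,\theta(m)f_y\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\tilde f=\beta(f)\in H^2$ and $\dot f=\theta(m)\tilde f_y$. The claim is that $\int\dot f\,\Delta\tilde f\ge0$. The heat kernel of $\R\times\Gamma$ is $k_\tau(y-y')p_\tau(\omega,\omega')$, where $k_\tau$ is a Gaussian and $p_\tau$ is positive and symmetric. For two intervals $I,J$, let $E_{IJ}$ be the convolution of $k_\tau$ with the characteristic functions of $I-m_I$ and $J-m_J$. This function is even and nonincreasing on $[0,\infty)$, and $E_{IJ}=E_{JI}$.

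By \eqref{area} and the formula $\tilde f=\int\beta'(s')\chi_{\{f>s'\}}ds'$,
\[
\int\dot f\,e^{\tau\Delta}\tilde f=-\int\beta'(s)\beta'(s')p_\tau(\omega,\omega')\sum_{I,J}\theta(m_I)E_{IJ}'(m_I-m_J)\,ds\,ds'd\omega\,d\omega',
\]
where $I\in\mathcal I(s,\omega)$ and $J\in\mathcal I(s',\omega')$. The integral converges absolutely, because $\iint\#\mathcal I\,ds\,d\omega=\frac12\int|f_y|$. By symmetry we may replace $\theta(m_I)$ with $\frac12(\theta(m_I)-\theta(m_J))$, so the expression is nonnegative. Now subtract $\int\dot f\tilde f=0$, divide by $\tau$ and let $\tau\to0$.
\end{proof}

The next lemma bounds the failure of the reflection inequalities for a function by their failure for its support.

\begin{lemma}\label{trim}
Let $f$ be a profile with $|\nabla f|\le L$ and $-\Delta f=b(y)f_y+F$ in $\{f>0\}$, where $b\ge0$ is smooth and $|F|\le Cf$ everywhere. Let $E$ be a bounded function such that $F(x)-F(x')\le E(x)$ for every $\lambda$-pair with $f(x)>f(x')$. Then $w:=f-f^\circ$ satisfies
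\[
\int|\nabla w|^2\le L^2V(f)+\int(2Ew-b'w^2).
\]
\end{lemma}

\begin{proof}
The function $\tilde f=\beta(f)$ belongs to $C^1_c\cap H^2$, and
\[
-\Delta\tilde f=\Phi:=b\tilde f_y+\beta'(f)F-\beta''(f)|\nabla f|^2 .
\]
Fix $\lambda_0>\lambda$ such that $f=0$ for $y\ge\lambda_0$. Let $\tau=(\lambda_0-\lambda)/N$ and $\lambda_j=\lambda_0-j\tau$, and let $\sigma_j$ be the reflection in $\{y=\lambda_j\}$. Put $f_0=f$. For $1\le j\le N$ put $f_j=\min\{f_{j-1},f\circ\sigma_j\}$ on $\{y>\lambda_j\}$ and $f_j=f$ elsewhere.

The functions $\psi_j=\beta(f_{j-1})-\beta(f_j)\ge0$ are Lipschitz, and $f_j=f\circ\sigma_j$ where $\psi_j>0$. Therefore
\[
\int|\nabla\beta(f_{j-1})|^2-\int|\nabla\beta(f_j)|^2\ge2\int\nabla(\tilde f\circ\sigma_j)\cdot\nabla\psi_j=2\int(\Phi\circ\sigma_j)\psi_j .
\]
With $w_N=\sum_j\psi_j=\tilde f-\beta(f_N)$, the left-hand sides add up to $2\int\Phi w_N-\int|\nabla w_N|^2$. Hence
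\begin{equation}\label{sum}
\int|\nabla w_N|^2\le2\sum_j\int(\Phi-\Phi\circ\sigma_j)\psi_j .
\end{equation}

Suppose that $\psi_j(x)>0$. Then $(x,\sigma_jx)$ is a $\lambda$-pair with $f(x)>f(\sigma_jx)$. Moreover, $f\ge f_{j-1}(x)$ at a point lying at most $2\tau$ above $\sigma_jx$: take $\sigma_{j-1}x$ if $y>\lambda_{j-1}$, and $x$ otherwise. It follows that $f_{j-1}(x)-f_j(x)\le2L\tau$ and that $\tilde f_y(\sigma_jx)\ge-o(1)$, uniformly as $N\to\infty$. Since $|\beta'(f)F-F|\le C\delta$, at such a point
\[
\Phi-\Phi\circ\sigma_j\le b\tilde f_y+E+C\delta+L^2\beta''(f_j)+o(1).
\]
As $N\to\infty$, we have $f_N\to f^\circ$ and $\sum_j\beta''(f_j)\psi_j\to\int_{f^\circ}^f\beta''\beta'\,ds$ uniformly. So \eqref{sum} gives, for $\tilde w=\beta(f)-\beta(f^\circ)$,
\[
\int|\nabla\tilde w|^2\le2\int(b\tilde f_y+E+C\delta)\tilde w+L^2\int\big(\beta'(f)^2-\beta'(f^\circ)^2\big).
\]
On $\{y>\lambda\}$ we have $\tilde f_y\le\tilde w_y$, so $2\int b\tilde f_y\tilde w\le-\int b'\tilde w^2$. Letting $\delta\to0$ proves the lemma.
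\end{proof}

For the rest of the section we consider a sequence with the following property.
\begin{itemize}
\item[(S)] The domains $\Omega_k$ lie in a fixed ball, $\mu_1(\Omega_k)$ is bounded, and $(u_k,\rho_k)$ are optimal pairs in $\Omega_k$, for the same $h,H,\alpha$, satisfying \eqref{Over} with $\ep_k\to0$.
\end{itemize}
By \eqref{compar}, $\Theta_k$ and $v_k/u_k$ lie between two positive constants. Integrating along a segment to the nearest boundary point, we also have
\begin{equation}\label{growth}
u_k(x)\le(1+\ep_k+o(1))\dist(x,\R^n\setminus\Omega_k)\qquad\text{as }x\to\partial\Omega_k .
\end{equation}

\begin{lemma}\label{limit}
Under {\rm(S)}, the functions $u_k,v_k$ are uniformly Lipschitz in $\R^n$. Along a subsequence, $u_k\to u$ and $v_k\to v$ uniformly, $\Theta_k\to\Theta$, $t_k\to t$, $|\Omega_k|$ converges, and $\overline{\Omega_k}\to K$ in the Hausdorff distance. In $\Omega:=\{u>0\}=\{v>0\}$ the limit solves \eqref{Sys} with $\rho=h+(H-h)\chi_{\{u>t\}}$. Moreover:
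\begin{itemize}
\item[(i)] $|\nabla u|\le1+Cu$ in $\Omega$.
\item[(ii)] If $\zeta\in C^1$ and $u_k-\zeta$ has a local maximum on $\overline{\Omega_k}$ at $x\in\partial\Omega_k$, then $|\nabla\zeta(x)|\ge1-\ep_k$.
\item[(iii)] If $\zeta\in C^2$, $u\le\zeta$ on $K$ near $x\in K$, $\zeta(x)=0$ and $\nabla\zeta(x)\ne0$, then $|\nabla\zeta(x)|\ge1$.
\item[(iv)] $K$ does not meet the unbounded component of $\R^n\setminus\overline\Omega$. In particular $\Omega\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in\Omega_k$ and $d=\dist(x,\partial\Omega_k)$. Harnack's inequality for $\Delta+v_k/u_k$ gives $u_k\ge cu_k(x)$ in $B_{d/2}(x)$. Since $u_k$ is superharmonic, it follows that $u_k(x')\ge cu_k(x)(d-|x'-x|)/d$ in $B_d(x)$. Comparison with \eqref{growth} at the nearest boundary point gives $u_k(x)\le Cd$, hence also $v_k(x)\le Cd$. Interior gradient estimates now give the Lipschitz bounds, and we can extract the subsequence. In $\Omega$ we have $-\Delta u=v>0$, so the level sets of $u$ are null there, $\rho_k\to\rho$ a.e.\ in $\Omega$, and the second equation passes to the limit as well.

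(i) For a unit vector $e$, the function $\partial_eu_k-1-\ep_k-A(1-\exp(-u_k))$ has nonpositive upper limit at $\partial\Omega_k$. Where it is positive we have $|\nabla u_k|\ge1$, so its Laplacian is at least $A\exp(-u_k)-|\nabla v_k|$. This is positive for a large $A$ independent of $k$. Hence the function is nonpositive, and we let $k\to\infty$.

(ii) After adding $|\cdot-x|^2$ to $\zeta$, the maximum is strict. For small $\tau>0$, the function $u_k+\tau\log u_k-\zeta$ has a local maximum at a point $x_\tau\in\Omega_k$, with $x_\tau\to x$ as $\tau\to0$. There $|\nabla\zeta|=(1+\tau/u_k)|\nabla u_k|\ge|\nabla u_k|$, and \eqref{Over} applies.

(iii) Let $\tilde\zeta=(1+\tau)\zeta-A\zeta^2+|\cdot-x|^2$, with $\tau>0$ and $A$ so large that $\Delta\tilde\zeta(x)<0$. Then $u-\tilde\zeta$ has a strict local maximum on $K$ at $x$. So $u_k-\tilde\zeta$ has local maxima on $\overline{\Omega_k}$ at points $x_k\to x$. Since $v_k(x_k)\to v(x)=0$, these points are not interior for large $k$. Apply (ii) and let $\tau\to0$.

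(iv) Otherwise that component contains a point of $\partial K$. It then contains a point $z\notin K$ together with a nearest point $x\in K$. The function $\zeta=\frac12(|\cdot-z|-|x-z|)$ contradicts (iii).
\end{proof}

We keep this subsequence and this notation. We have $\int\beta''(u_k)|\nabla u_k|^2=\int\beta'(u_k)v_k\le C$, so for large $k$
\begin{equation}\label{per}
\limsup_{\delta\to0}\int\beta''(u_k)\le C .
\end{equation}

\begin{lemma}\label{connected}
If {\rm(S)} holds and $0<\alpha<1$, then $t>0$ and $\Omega$ is connected.
\end{lemma}

\begin{proof}
Let $V_\infty=\lim|\Omega_k|>0$, and suppose that $t=0$. Every compact subset of $\Omega$ eventually lies in $\{u_k>t_k\}$, so $|\Omega|\le\alpha V_\infty$. With $\ell_k=\sqrt{\Theta_kH}$, equation \eqref{ell} and the maximum principle give $|v_k-\ell_ku_k|\le Ct_k$. In particular $v$ is a multiple of $u$.

Let $f$ be $u_k$ or $u$, write $y=x_1$, and apply the identity
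\[
\int y\tilde f_y\Delta\tilde f=\frac12\int|\nabla\tilde f|^2-\int\tilde f_y^2
\]
to $\tilde f=\beta(f)$. Since $\int_{\{f>0\}} yf_y\Delta f=\frac12\int|\nabla f|^2+O(t_k)$, we obtain
\begin{equation}\label{Poh}
\int f_y^2=-\lim_{\delta\to0}\int(\beta'\beta'')(f)\,|\nabla f|^2\,yf_y+O(t_k),
\end{equation}
with no error term when $f=u$. Also,
\[
-\int(\beta'\beta'')(f)\,yf_y=\frac12\int\beta'(f)^2\longrightarrow\frac12|\{f>0\}|.
\]
For $f=u_k$, \eqref{Over} and \eqref{per} therefore give $\int(\partial_1u_k)^2\to V_\infty/2$. For $f=u$, Lemma \ref{slide} with $\theta(m)=m$ and \eqref{area} give $\int(\beta'\beta'')(u)|\nabla u|^2mu_y\ge0$. Since $(m-y)u_y\ge0$, \eqref{Poh}, Lemma \ref{limit}(i) and \eqref{area} yield
\[
\int u_y^2\le\lim_{\delta\to0}(1+C\delta)^2\int(\beta'\beta'')(u)(m-y)u_y=\frac12|\Omega|.
\]
But $u_k\to u$ strongly in $H^1$, because $\int|\nabla u_k|^2=\int u_kv_k\to\int uv=\int|\nabla u|^2$. Thus $V_\infty\le|\Omega|\le\alpha V_\infty$, a contradiction.

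Hence $t>0$, and $|\{u>t\}|=\alpha V_\infty>0$. If $\Omega$ is disconnected, some component $U$ satisfies $|U\cap\{u>t\}|<\alpha V_\infty$. Add to $U\cap\{u>t\}$ a small closed ball contained in $U\cap\{u<t\}$, obtaining a set $D$ with $|D|<\alpha V_\infty$. For large $k$, the function $\rho'=h+(H-h)\chi_D$ lies below an admissible density of $\Omega_k$. If $G_k$ is the Green operator of $\Omega_k$ and $s>0$, the maximum principle gives $G_k(v\chi_U)\ge(u-s)^+\chi_U$ for large $k$. Testing \eqref{dual} with $v\chi_U$, we find
\[
\int_Uv^2\ge\Theta\int_U\rho'u^2>\Theta\int_U\rho u^2=\int_Uv^2,
\]
which is absurd.
\end{proof}

We shall use only the following consequence of Lemma \ref{connected}.
\begin{itemize}
\item[(N)] $\Omega$ is connected, and there is $t_0>0$ such that $\rho_k$ is constant on $\{0<u_k<t_0\}$ for large $k$.
\end{itemize}
Call an open half-space $\Pi$ \emph{good} if $u\circ\sigma\ge u$ and $v\circ\sigma\ge v$ in $\Pi$, where $\sigma$ is the reflection in $\partial\Pi$. The next lemma is the central step of the paper.

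\begin{lemma}\label{key}
Assume {\rm(S)} and {\rm(N)}. Let $B'$ be a closed ball such that all open half-spaces disjoint from $B'$ are good, and let $p\in\partial B'\cap\partial\Omega$. Then, near $p$, the set $\Omega$ is a Lipschitz subgraph in the direction of the outer normal $\omega_0$ to $B'$ at $p$.
\end{lemma}

\begin{proof}
\emph{Step 1: change of variables.} Put $z_0=p-e^{y_0}\omega_0$. We take $y_0$ so large that $e^{y_0}$ exceeds the radius of $B'$ and $z_0$ has positive distance from $\bigcup_k\Omega_k$. For $z$ near $z_0$, identify $x=z+e^y\omega$ with $(y,\omega)\in\R\times\mathbb S^{n-1}$. From now on derivatives and integrals refer to this cylinder.

Choose a smooth $\gamma(y)>0$ such that $\xi:=\gamma'/\gamma$ takes values in $[-\frac34,-\frac14]$ and equals $-\frac12+A(y-y_0)^2$ near $y_0$, where
\[
A:=2e^{2y_0+2}\sup_k\sup_{\Omega_k}\big(v_k/u_k+\Theta_kHu_k/v_k\big).
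\]
The functions $f=\gamma u_k$ and $g=\gamma v_k$ are uniformly Lipschitz profiles. On their common positivity set they satisfy
\begin{align*}
-\Delta f&=bf_y+F,&F&:=e^{2y}g-Zf,\\
-\Delta g&=bg_y+\hat F,&\hat F&:=e^{2y}\Theta_k\rho_kf-Zg,
\end{align*}
with $b=n-2-2\xi\ge\frac12$ and $Z=\xi'-\xi^2+(n-2)\xi$. Note that $Z'(y_0)=2A$. We set $F=\hat F=0$ outside the positivity set.

Let $Q=\{|y-\lambda|<a,\ |\omega-\omega_0|<a\}$. We first take $a$ small and then $(z,\lambda)$ close to $(z_0,y_0)$. The constants $c,C$ below do not depend on $a,z,\lambda,k$, and $o(1)$ refers to $k\to\infty$. Since $u(p)=0$, we may assume that $y\le y_0+1$, $Z'\ge A$ and $u_k<t_0$ in $Q$. We may also assume that
\begin{equation}\label{outside}
u(x)\le u(x'),\quad v(x)\le v(x')\qquad\text{for every $\lambda$-pair with }x\notin Q .
\end{equation}
Indeed, the hyperplane bisecting the pair bounds the half-space $\{(\cdot-z)\cdot\omega>\frac12(e^y+e^{y'})\}$, which contains $x$, and $\frac12(e^y+e^{y'})\ge e^\lambda\cosh(y-\lambda)$. On the other hand, $\max_{B'}(\cdot-z_0)\cdot\omega\le e^{y_0}$, with equality only for $\omega=\omega_0$. So this half-space misses $B'$ whenever $x\notin Q$ and $(z,\lambda)$ is close enough to $(z_0,y_0)$.

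Put $w=f-f^\circ$, $\hat w=g-g^\circ$ and $V_k=V(f)=V(g)$. Since $\gamma$ decreases, \eqref{outside} shows that $w,\hat w=o(1)$ uniformly outside $Q$.

\emph{Step 2: $V_k$ controls $w$ and $\hat w$.} We claim that every $\lambda$-pair with $f(x)\ge f(x')$ satisfies
\begin{equation}\label{source}
F(x)-F(x')\le C(w+\hat w)(x)+o(1).
\end{equation}
We may suppose that $f(x)>0$, so that $y,y'$ are bounded. Write
\begin{align*}
F(x)-F(x')={}&e^{2y}\big(g(x)-g(x')\big)-Z(y)\big(f(x)-f(x')\big)\\
&+\big[(e^{2y}-e^{2y'})g(x')-(Z(y)-Z(y'))f(x')\big].
\end{align*}
Here $g(x)-g(x')\le\hat w(x)$ and $0\le f(x)-f(x')\le w(x)$. If $x\in Q$, then $x'\in Q$, and the bracket is nonpositive by the choice of $A$. If $x\notin Q$, the bracket is at most
\[
C(y-y')f(x')\le Cf(x')\Big(\frac1{\gamma(y)}-\frac1{\gamma(y')}\Big)\le C\big(u_k(x)-u_k(x')\big)\le o(1),
\]
by \eqref{outside}. This proves \eqref{source}.

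If $x\in Q$ and $g(x)\ge g(x')$, the same computation gives \eqref{source} for $\hat F$, because $\rho_k$ is constant in $Q\cap\Omega_k$. Outside $Q$ we use only that $\hat F$ is bounded and $\hat w=o(1)$. Lemma \ref{trim}, applied to $f$ and to $g$, then gives
\begin{equation}\label{ineqB}
\int|\nabla w|^2+|\nabla\hat w|^2\le CV_k+C\int(w^2+\hat w^2)+o(1).
\end{equation}

\emph{Step 3: $w$ and $\hat w$ control $V_k$.} Lemma \ref{slide} for $f$, with $\theta=\chi_{(\lambda,\infty)}$, reads
\begin{equation}\label{two}
-\int(\beta'\beta'')(f)|\nabla f|^2\theta(m)f_y\le-\int\beta'(f)^2\theta(m)(bf_y^2+Ff_y).
\end{equation}
If $m_I>\lambda$, the endpoints of $I$ form a $\lambda$-pair with equal values of $f$. By \eqref{area}, \eqref{source} and $b\ge\frac12$, the right-hand side of \eqref{two} is at most
\[
\int\beta'(f)^2\theta(m)\Big[\big(C(w+\hat w)+o(1)\big)|f_y|-\frac12f_y^2\Big]\le C\int(w^2+\hat w^2)+o(1).
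\]
For the left-hand side put $J(y)=\gamma^2e^{2y}$, so that $J'=2(1+\xi)J\ge J/2$. By \eqref{Over}, the upper limit of $||\nabla f|^2-J|$ as $f\to0^+$ is at most $C\ep_k$. The bound \eqref{per} holds for $f$, with the same proof. So, in the limit $\delta\to0$, replacing $|\nabla f|^2$ by $J$ causes an error of at most $C\ep_k$. By \eqref{area},
\[
-\int(\beta'\beta'')(f)\,J\,\theta(m)f_y\ge c\int_0^\infty(\beta'\beta'')(s)\int_{\mathbb S^{n-1}}\sum_{m_I>\lambda}|I|\,d\omega\,ds .
\]
On an interval $I\in\mathcal I(s,\omega)$ with $m_I\le\lambda$ we have $f^\circ>s$. Hence the inner integral is at least $|\{f>s\}|-|\{f^\circ>s\}|$, which tends to $V_k$ as $s\to0$. We conclude that
\begin{equation}\label{ineqA}
V_k\le C\int(w^2+\hat w^2)+o(1).
\end{equation}

\emph{Step 4: conclusion.} Insert \eqref{ineqA} into \eqref{ineqB} and let $k\to\infty$. The uniform limits $w_\infty,\hat w_\infty$ vanish outside $\{\lambda\le y\le\lambda+a\}$. By Poincar\'e's inequality in $y$,
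\[
\int|\nabla w_\infty|^2+|\nabla\hat w_\infty|^2\le Ca^2\int|\nabla w_\infty|^2+|\nabla\hat w_\infty|^2 .
\]
Fix $a$ with $Ca^2<1$, and then fix $\lambda<y_0$ close to $y_0$. For every $z$ near $z_0$ we get $w_\infty=0$, so $\gamma u$ is nonincreasing in $y$ for $y\ge\lambda$.

If $x$ is near $p$ and $\omega$ is near $\omega_0$, we may take $z=x-e^{y_0}\omega$. Thus, near $p$, the function $\chi_\Omega$ is nonincreasing in every direction of an open cone around $\omega_0$. This proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{Main1} and \ref{Main2}}\label{Sec4}

With Lemma \ref{key} we can run Serrin's argument on the limit. We move all the tangent planes of a shrinking ball at once.

\begin{proposition}\label{ball}
Under {\rm(S)} and {\rm(N)}, $\Omega$ is a ball, $K=\overline\Omega$, the functions $u,v$ are radial, and $|\nabla u|=1$ on $\partial\Omega$.
\end{proposition}

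\begin{proof}
Place the barycenter of $u$ at the origin. A good half-space $\Pi=\{x\cdot e>\lambda\}$ does not contain $0$, because
\[
-\lambda\int u=\int_\Pi(x\cdot e-\lambda)(u-u\circ\sigma)\le0 .
\]
Fix $z\ne0$, and let $\bar r$ be the least radius such that all open half-spaces disjoint from $\overline{B_{\bar r}(z)}$ are good. Then $\bar r\ge|z|$, and outside this ball $u$ is nonincreasing along rays from $z$.

Let $p\in\partial\Omega$ with $|p-z|\ge\bar r$. By Lemma \ref{key}, $\Omega$ is a Lipschitz subgraph near $p$. The region above the graph is joined to infinity by a ray which avoids $\overline\Omega$. So $K=\overline\Omega$ near $p$, by Lemma \ref{limit}(iv). Parts (i) and (iii) of that lemma now give the viscosity condition in (R1). Hence $\partial\Omega$ and $u|_{\overline\Omega}$ are $C^2$ near $p$, and $|\nabla u|=1$ on $\partial\Omega$ there.

We claim that $u$ is symmetric about some hyperplane tangent to $B_{\bar r}(z)$. Suppose not. Let $\Pi=\{(x-z)\cdot e>\bar r\}$ with $|e|=1$, and put $T=\partial\Pi$, $\Sigma=\Omega\cap\Pi$ and $w=u\circ\sigma-u$. Then $\sigma\Sigma\subset\Omega$, and $w$ is nonnegative and superharmonic in $\Sigma$. If $w$ vanished on a component $U$ of $\Sigma$, then $\Omega\cap\overline{U\cup\sigma U}$ would be open and closed in $\Omega$, and $u$ would be symmetric. So $w>0$ in $\Sigma$, and $\partial_eu<0$ on $T\cap\Omega$ by Hopf's lemma. Both inequalities extend to $\partial\Omega$, as follows.

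Suppose that $w(p)=0$ at some $p\in\partial\Omega\cap\Pi$, with outer normal $\nu$. Hopf's lemma gives $u(\sigma(p-s\nu))\ge(1+c)s$ for small $s>0$. Since $u(\sigma p)=0$, this contradicts Lemma \ref{limit}(i).

At $p\in\partial\Omega\cap T$ we have $\partial_eu(p)\le0$, because $\Pi$ is good. If equality holds, then $e$ is tangent to $\partial\Omega$, and differentiating $|\nabla u|^2=1$ along $e$ gives $\partial_e\partial_\nu u(p)=0$. So the first and second derivatives of $w$ at $p$ in the direction $e-\nu$ vanish, contradicting (R2).

Thus $w>0$ on $\overline\Omega\cap\Pi$ and $\partial_eu<0$ on $\overline\Omega\cap T$. It follows that $u\circ\sigma'\ge u$ in every half-space $\Pi'$ close to $\Pi$. Indeed, points violating this inequality could only accumulate on $\overline\Omega\cap T$. Near a point of that set, $u$ is the positive part of a $C^1$ function which decreases in all directions close to $e$, so no violation occurs.

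Since $\rho u$ is an increasing function of $u$, the function $v\circ\sigma'-v$ is then superharmonic in $\Omega\cap\Pi'$, with nonnegative boundary values. So $\Pi'$ is good. As this holds for every $e$, compactness of the sphere contradicts the minimality of $\bar r$. The claim is proved.

The hyperplane of symmetry contains $0$ and has distance $\bar r\ge|z|$ from $z$, so it is $z^\perp$. Since $z$ is arbitrary, $u$ and $v$ are radial. Moreover $\bar r=|z|$, so the half-spaces $\{x\cdot z<-\lambda\}$, $\lambda\ge0$, are good. Hence $u$ is radially nonincreasing and $\Omega$ is a ball. We have already seen that $|\nabla u|=1$ on part of its boundary, and $K=\overline\Omega$ by Lemma \ref{limit}(iv).
\end{proof}

We next linearize at a radial solution. Let $B$ be the unit ball and $\kappa=n-1$. For a function $f$ on $\overline B$ put
\[
\osc f:=\sup_{|x|=|x'|}|f(x)-f(x')|=\sup_\sigma\|f\circ\sigma-f\|_\infty ,
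\]
where $\sigma$ ranges over reflections in hyperplanes through $0$. Let $u,v$ be a positive radial solution of \eqref{Sys} in $B$, with $\rho=h+(H-h)\chi_{\{u>t\}}$ and $t=u(r_*)$ for some $r_*\in(0,1)$. From $-r^{n-1}u'=\int_0^rs^{n-1}v\,ds$ we get $cr\le-u'(r)\le Cr$. Define
\[
q:=\frac{v'(1)}{u'(1)}>0,\qquad\mathfrak m:=\Theta\rho\,dx+\frac{\Theta(H-h)t}{|u'(r_*)|}\,\mathcal H^{n-1}|_{\{|x|=r_*\}} .
\]

\begin{lemma}\label{lin}
Let $u_k\to u$ uniformly and in $C^1_{\rm loc}(B)$, with $\osc u_k\le\eta_k$ and $0<\eta_k\to0$. Let $\Theta_k\to\Theta$ and $t_k\to t$, and put
\[
N_k(s)=\Theta_ks\big(h+(H-h)\chi_{\{s>t_k\}}\big),\qquad E_k=\frac{N_k(u_k\circ\sigma)-N_k(u_k)}{\eta_k}.
\]
\begin{itemize}
\item[(i)] For large $k$, the Green potentials of $|E_k|$ in $B$ are bounded uniformly in $k$ and $\sigma$. So is $E_k$ itself outside any neighborhood of $\{|x|=r_*\}$.
\item[(ii)] If $(u_k\circ\sigma-u_k)/\eta_k\to\phi$ locally uniformly, then $E_k\to\phi\,\mathfrak m$ as distributions.
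\item[(iii)] Let $\phi\in C^1(\overline B)$ and $\psi\in C(\overline B)$ be odd in $x_1$, with
\begin{equation}\label{Lin}
-\Delta\phi=\psi,\quad-\Delta\psi=\phi\,\mathfrak m\quad\text{in }B,\qquad\psi=q\phi\quad\text{on }\partial B .
\end{equation}
Suppose either that $\phi=0$ on $\partial B$, or that $\partial_r\phi+\kappa\phi=0$ on $\partial B$ and $\nabla\phi(0)=0$. Then $\phi\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $N_k$ is the sum of $\Theta_k(H-h)t_k\chi_{\{s>t_k\}}$ and a uniformly Lipschitz function. The latter contributes to $E_k$ a bounded term, which in case (ii) tends a.e.\ to $\Theta\rho\phi$. For large $k$ we have $\{u_k>t_k\}=\{r\omega:r<s_k(\omega)\}$, where $s_k\to r_*$ uniformly. By the mean value theorem,
\[
s_k(\sigma\omega)-s_k(\omega)=\frac{(u_k\circ\sigma-u_k)(s_k(\omega)\omega)}{|u'(r_*)|+o(1)} .
\]
This proves (ii). It also shows that, on each ray, the jump contributes $O(1/\eta_k)$ on an interval of length $O(\eta_k)$ near $r_*$. For $r$ near $r_*$, the Green function of $B$ at $(r'\omega',r\omega)$ is at most $C|\omega-\omega'|^{3/2-n}$, which is integrable on the sphere. This proves (i).

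(iii) The pair $(\phi_0,\psi_0)=(-\partial_1u,-\partial_1v)$ solves \eqref{Lin}. It also satisfies $\partial_r\phi_0+\kappa\phi_0=0$ on $\partial B$, because $u''(1)+\kappa u'(1)=-v(1)=0$. In $B^+=B\cap\{x_1>0\}$ we have $cx_1\le\phi_0\le Cx_1$.

If $\phi\not\equiv0$, we may assume that $s:=\sup_{B^+}\phi/\phi_0\in(0,\infty)$. Put $\tilde\phi=s\phi_0-\phi\ge0$. The function $s\psi_0-\psi$ is superharmonic in $B^+$, with nonnegative boundary values. So it is nonnegative, and $\tilde\phi$ is superharmonic in $B^+$. We show that $\tilde\phi\ge cx_1$ in $B^+$, which contradicts the definition of $s$.

In the first case $\tilde\phi=s|u'(1)|x_1$ on $\partial B^+$, and the maximum principle suffices. In the second case $\nabla\tilde\phi(0)\ne0$, so $\tilde\phi>0$ in $B^+$, and Hopf's lemma gives $\tilde\phi\ge cx_1$ for $|x|\le\frac12$. The harmonic function $x_1|x|^{-n}$ satisfies the Robin condition. For small $c'>0$, a negative minimum of $\tilde\phi-c'x_1|x|^{-n}$ on $\overline{B^+}\setminus B_{1/2}$ would be attained on $\partial B$. The Robin condition would make the outer derivative positive there, which is impossible.
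\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main1}]
For (i), the constant sequence satisfies (S) and (N), so Proposition \ref{ball} applies. A radial function with $\Delta u<0$ in a ball is strictly decreasing.

Suppose that (ii) fails. By scaling, there are domains $\Omega_k$ of diameter $1$, satisfying the hypotheses with errors $\ep_k$, for which all concentric balls as in \eqref{Stab} have $R-r>k\ep_k$. Then $\ep_k\to0$, and (S) holds after translations. By Lemma \ref{connected} and Proposition \ref{ball}, $\overline{\Omega_k}$ converges to a closed ball, and every compact subset of the open ball eventually lies in $\Omega_k$.

Move a maximum point of $u_k$ to the origin; these points converge to the center of the ball. Then replace $u_k$ by $u_k(R_kx)/R_k$, where $R_k=\max_{\partial\Omega_k}|x|$. With $r_k=\min_{\partial\Omega_k}|x|$ we now have
\[
B_{r_k}\subset\Omega_k\subset B,\qquad r_k\to1,\qquad\nabla u_k(0)=0,\qquad\ep_k=o(1-r_k).
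\]
The limit is a radial solution in $B$ with $u'(1)=-1$ and $0<t<u(0)$. Put
\[
\eta_k:=\osc u_k+1-r_k>0 ,
\]
so that $\eta_k\to0$ and $\ep_k=o(\eta_k)$. For $|x|\ge r_k$ we have $0\le v_k\le C(1-r_k)$, and in $B_{r_k}$ we have $-\Delta(v_k\circ\sigma-v_k)=\eta_kE_k$. Lemma \ref{lin}(i) therefore gives $\osc v_k\le C\eta_k$.

\emph{Step 1: comparison with a Robin problem.} Let $W_k$ solve
\[
-\Delta W_k=v_k\quad\text{in }B,\qquad\partial_rW_k+\kappa W_k=-1\quad\text{on }\partial B .
\]
The function $u$ solves the same problem with source $v$, and $v_k\to v$ in $C^{0,1/2}(\overline B)$. So $W_k\to u$ in $C^2(\overline B)$, by Schauder estimates. The $L^p$ estimates, for a fixed $p>n$, give
\begin{equation}\label{Wp}
\|W_k\circ\sigma-W_k\|_{W^{2,p}(B)}\le C\eta_k\qquad\text{for all }\sigma .
\end{equation}
Taking reflections that fix a given point, we see that the tangential gradient of $W_k$ is $O(\eta_k)$. Since $u''(1)+\kappa u'(1)=0$, the radial derivative of $\partial_rW_k+\kappa W_k$ is $o(1)$ for $r_k\le|x|\le1$. In this shell, therefore,
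\begin{equation}\label{slope}
-\partial_rW_k=1+\kappa W_k+o(\eta_k),\qquad|\nabla W_k|=1+\kappa W_k+o(\eta_k).
\end{equation}

Let $x^-$ and $x^+$ be minimum and maximum points of $W_k$ on $\partial\Omega_k$. Since $u_k-W_k$ is harmonic in $\Omega_k$,
\[
W_k-W_k(x^+)\le u_k\le W_k-W_k(x^-)\qquad\text{in }\overline{\Omega_k}.
\]
Lemma \ref{limit}(ii) gives $|\nabla W_k(x^-)|\ge1-\ep_k$. The left inequality holds in all of $\overline B$, because $W_k$ decreases radially in the shell. Comparing it with \eqref{growth} along the radius through $x^+$ gives $-\partial_rW_k(x^+)\le1+\ep_k$. By \eqref{slope}, we conclude that
\begin{equation}\label{close}
W_k=o(\eta_k)\ \text{ on }\partial\Omega_k,\qquad\|u_k-W_k^+\|_{L^\infty(B)}=o(\eta_k).
\end{equation}

Consequently $\osc u_k\le\osc W_k+o(\eta_k)$. Next take $x,x'\in\partial\Omega_k$ with $|x|=r_k$ and $|x'|=1$. Then
\[
\tfrac12(1-r_k)\le W_k(r_kx')-W_k(x')\le\osc W_k+W_k(x)-W_k(x')=\osc W_k+o(\eta_k).
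\]
Together these two bounds give $\osc W_k\ge c\eta_k$.

\emph{Step 2: the limit.} After rotating each $\Omega_k$, we may assume that $\osc W_k$ is attained by the reflection $\sigma$ in $\{x_1=0\}$. By \eqref{Wp}, along a subsequence,
\[
\frac{W_k\circ\sigma-W_k}{\eta_k}\to\phi\not\equiv0\ \text{ in }C^1(\overline B),\qquad\frac{v_k\circ\sigma-v_k}{\eta_k}\to\psi\ \text{ weakly-$*$ in }L^\infty(B).
\]
Both limits are odd in $x_1$, $-\Delta\phi=\psi$, and $\partial_r\phi+\kappa\phi=0$ on $\partial B$. By \eqref{close} and the harmonicity of $u_k-W_k$, also $(u_k\circ\sigma-u_k)/\eta_k\to\phi$ in $C^1_{\rm loc}(B)$. Hence $\nabla\phi(0)=0$, and $-\Delta\psi=\phi\,\mathfrak m$ by Lemma \ref{lin}(ii). In particular $\psi$ is continuous in $B$.

It remains to find the boundary values of $\psi$. The function $z_k=v_k-qu_k$ vanishes on $\partial\Omega_k$, satisfies $|\Delta z_k|\le C_0$ in $\Omega_k$, and tends uniformly to $v-qu=O(d^2)$, where $d=1-|x|$. Given $\tau>0$, compare $\pm z_k$ with $\tau d-C_0d^2$ in $\Omega_k\cap\{d<s\}$, taking first $s$ small and then $k$ large. The maximum principle gives $|z_k|\le\tau d$ there. Thus $z_k=o(\eta_k)$ on $\partial B_{r_k}$.

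Fix $r'\in(r_*,1)$. In $\{r'<|x|<r_k\}$, the functions $(z_k\circ\sigma-z_k)/\eta_k$ and their Laplacians are uniformly bounded, and their values on $\partial B_{r_k}$ tend to zero. A radial barrier gives $|\psi-q\phi|\le Cd$ in the limit. So $\psi\in C(\overline B)$ and \eqref{Lin} holds. Lemma \ref{lin}(iii) now forces $\phi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main2}]
Let $\lambda>0$ be such that $\Sigma=\Omega\cap\{x_1>\lambda\}$ is nonempty, and let $\sigma$ be the reflection in $\{x_1=\lambda\}$. Then $\sigma\Sigma\subset\Omega$. Write $Dg=g\circ\sigma-g$ on $\Sigma$. We first show that, for bounded $g\ge0$ with $g\not\equiv0$,
\begin{equation}\label{strict}
Dg\ge0\ \text{ in }\Sigma\quad\Longrightarrow\quad DGg>0\ \text{ in }\Sigma .
\end{equation}
Let $z=Gg$. Then $Dz$ is superharmonic in $\Sigma$. Its negative part is at most $z$ and has zero trace on $\{x_1=\lambda\}$, so it belongs to $H^1_0(\Sigma)$. Hence $Dz\ge0$.

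On almost every section $(-l,l)$ of $\Omega$ parallel to $e_1$, the function $z$ tends to $0$ at the endpoints. If $l>\lambda$, then $2\lambda-l\in(-l,l)$, so $Dz$ has a positive limit as $x_1\to l$. Thus $Dz$ vanishes identically on no component of $\Sigma$, and the strong maximum principle gives \eqref{strict}.

Let $g^*$ be obtained from $g$ by exchanging the values at $x\in\Sigma$ and $\sigma x$ whenever $Dg(x)<0$. Then $D(g+g^*)\ge0$. Put $j=\rho u$. By \eqref{rho}, $j^*=\rho^*u^*$, where $\rho^*\in\mathrm P$ and $\int\rho^*(u^*)^2=\int\rho u^2$. By the Cauchy--Schwarz inequality and \eqref{dual},
\[
\int j^*Gv^*\le\Theta^{-1/2}\|v\|_2\Big(\int\rho u^2\Big)^{1/2}=\int jGv .
\]
On the other hand, since $G$ is symmetric,
\[
2\int(j^*Gv^*-jGv)=\int_\Sigma(Dv)^-\,DG(j+j^*)+\int_\Sigma(Dj)^-\,DG(v+v^*).
\]
By \eqref{strict}, it follows that $Dv\ge0$ and $Dj\ge0$. Using \eqref{strict} again, $Du$ and $Dv$ are positive and superharmonic in $\Sigma$. Hopf's lemma gives $\partial_1u<0$ and $\partial_1v<0$ on $\Omega\cap\{x_1=\lambda\}$.

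Letting $\lambda\to0$ and repeating the argument with $-e_1$ shows that $u$ and $v$ are even. The assertions about $\rho$ and $\{u>t\}$ follow from \eqref{rho}.
\end{proof}

\section{Ellipsoids}\label{Sec5}

Let $\Omega_\tau=A_\tau B$, where $A_\tau=\mathrm{diag}(1+\tau,1,\dots,1)$ and $\tau>0$. Any balls with $B_r(z)\subset\Omega_\tau\subset B_R(z)$ satisfy $R-r\ge\tau$. The next result therefore shows that the factor $\ep$ in \eqref{Stab} cannot be replaced by $o(\ep)$.

\begin{proposition}\label{sharp}
Let $0<\alpha<1$. For small $\tau$, every optimal pair in $\Omega_\tau$, suitably normalized, satisfies \eqref{Over} with $\ep\le C\tau$.
\end{proposition}

\begin{proof}
It suffices to prove the bound along a subsequence of any sequence $\tau_k\to0$. Let $u_k,v_k$ be the compositions with $A_{\tau_k}$ of the corresponding solutions, normalized by $\max u_k=1$. They are bounded in $W^{2,p}(B)$ for a fixed $p>n$, they vanish on $\partial B$, and
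\[
-\Delta u_k=v_k+O(\tau_k),\qquad-\Delta v_k=N_k(u_k)+O(\tau_k)\qquad\text{in }L^p(B).
\]
The Green operators of $\Omega_{\tau_k}$, pulled back to $B$, converge in norm. By \eqref{dual}, a subsequence of $(u_k,v_k)$ therefore converges in $C^1(\overline B)$ to the solution $(u,v)$ associated with an optimal pair in $B$. This solution is radial by Theorem \ref{Main2}, and $t_k\to t\in(0,1)$.

Put $\eta_k=\osc u_k+\tau_k$. Lemma \ref{lin}(i) gives $\osc v_k\le C\eta_k$, and hence
\begin{equation}\label{last}
\|u_k\circ\sigma-u_k\|_{W^{2,p}(B)}\le C\eta_k\qquad\text{for all }\sigma .
\end{equation}
Suppose that $\tau_k=o(\eta_k)$ along a subsequence. Rotate so that $\osc u_k$ is attained by the reflection $\sigma$ in $\{x_1=0\}$. Along a further subsequence, $(u_k\circ\sigma-u_k)/\eta_k\to\phi\not\equiv0$ in $C^1(\overline B)$. By Lemma \ref{lin}(i) and (ii), $(v_k\circ\sigma-v_k)/\eta_k$ tends weakly to the Green potential $\psi$ of $\phi\,\mathfrak m$. Thus \eqref{Lin} holds with $\phi=\psi=0$ on $\partial B$, contradicting Lemma \ref{lin}(iii).

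Hence $\eta_k\le C\tau_k$. By \eqref{last}, the values of $|\nabla u_k|$ on $\partial B$ differ from each other by $O(\tau_k)$, and they converge to $|u'(1)|>0$. Returning to $\Omega_{\tau_k}$ changes them by $O(\tau_k)$, and the conclusion follows.
\end{proof}

\end{document}
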